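\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
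\newcommand{\Ti}{\bfT^{\mathrm{irr}}}
\newcommand{\Rp}{R^{\mathrm{pol}}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On pseudodeformation rings]{On pseudodeformation rings of self-dual
residually reducible Galois representations and $R=T$ theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual crystalline pseudodeformation ring $R$ of a sum of distinct, absolutely irreducible, self-dual mod $p$ Galois representations. For two constituents, Berger and Klosin deduced an $R=T$ theorem from an inequality between a Selmer group and a congruence module. They assumed that the residual Selmer group is one-dimensional and that the constituents have no non-trivial deformations. We prove such a theorem without either assumption, for any number of constituents and any odd $p$. The ring $R$ turns out to be Gorenstein, but in general not a complete intersection. For odd, regular, conjugate self-dual representations of a CM field we show that our inequality is also necessary. We show by example that the criterion fails if the constituents are not self-dual, and we give an application to Yoshida lifts.
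\end{abstract}

\maketitle

\section{Introduction}

Let $G_\Sigma$ be the Galois group of a number field $F$ with ramification restricted to a finite set $\Sigma$. Fix an odd prime $p$ and a $p$-adic field $E$ with integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. Let $\rho_0:G_\Sigma\to\GL_n(\bfF)$, with $p>n$, be a non-split extension of $\rho_2$ by $\rho_1$, where the $\rho_i$ are distinct, absolutely irreducible and essentially self-dual. Berger and Klosin \cite{BK13} studied the self-dual crystalline deformation ring $R_\Sigma$ of $\rho_0$ under two hypotheses:
\begin{itemize}
\item[(a)] the Selmer group $H^1_\Sigma(F,\Hom(\rho_2,\rho_1))$ has dimension one;
\item[(b)] the crystalline deformation ring of each $\rho_i$ is $\Oo$, so that $\rho_i$ has a unique lift $\tilde\rho_i$.
\end{itemize}
Their main result \cite[Theorem 8.5]{BK13} says that the surjection from $R_\Sigma$ to a Hecke algebra $\bfT_\Sigma$ is an isomorphism if
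\begin{equation}\label{BKineq}
\#H^1_\Sigma(F,\Hom(\tilde\rho_2,\tilde\rho_1)\otimes E/\Oo)\le\#\bfT_\Sigma/J,
\end{equation}
where $J$ is the image of the ideal of reducibility. Both sides of \eqref{BKineq} should be governed by the same $L$-value. Hypothesis (a) cannot be read off from that value once its valuation exceeds one, and (b) excludes all congruence primes of the constituents.

The purpose of this article is to remove (a) and (b). When (a) fails, $R_\Sigma$ is not finite over $\Oo$ (Remark \ref{compare}), so we work with the self-dual pseudodeformation ring $R$ of $\rho_1\oplus\dots\oplus\rho_d$. Here $d$ is arbitrary and $p$ is any odd prime. Let $\bfT$ be a finite flat quotient of $R$ having a point $\tilde\rho_1\oplus\dots\oplus\tilde\rho_d$ with congruence ideal $\eta\ne0$. Write $H_{i,j}$ for the Selmer group of $\Hom(\tilde\rho_j,\tilde\rho_i)\otimes E/\Oo$, or its self-dual part if $i=j$. Our main result (Theorem \ref{main}) is the implication
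\begin{equation}\label{introineq}
\prod_{i\le j}\#H_{i,j}\le\#\Oo/\eta\quad\Longrightarrow\quad R=\bfT .
\end{equation}
Nothing is assumed about the structure of the groups $H_{i,j}$, of the deformation rings of the $\rho_i$, or of the ideal of reducibility. If the deformation rings of the $\rho_i$ are finite flat complete intersections, which is what the Taylor--Wiles method provides, there is a version that does not involve the adjoint groups $H_{i,i}$ (Theorem \ref{relative}).

For $d=2$ and under (b), the inequality \eqref{BKineq} therefore implies modularity with no help from (a). If the residual Selmer group has dimension $r$, it also implies (Theorem \ref{two}) that
\begin{itemize}
\item there are at least $(3^r-1)/2$ irreducible lifts, all accounted for by the Hecke algebra;
\item the ideal $J$ needs exactly $r(r+1)/2$ generators;
\item $R$ is Gorenstein, and is a complete intersection only if $r=1$.
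\end{itemize}
Thus for $r\ge2$ neither the criterion of \cite{BK13}, which needs a principal ideal, nor that of Wiles and Lenstra, which produces a complete intersection, can be applied to $R\to\bfT$.

Our method is to enlarge $R$. Self-duality lets us assemble the off-diagonal entries of the universal generalized matrix algebra into a commutative $(\bfZ/2)^d$-graded ring $A$ with degree zero part $R$ (section \ref{cover}). The Selmer groups bound the cotangent space of $A$. The numerical inequality then forces $A/\varpi A$ to be a complete intersection whose socle has degree zero and survives in $\bfT/\varpi\bfT$ (section \ref{criterion}).

One may ask whether the remaining hypotheses can be weakened. For odd, regular, conjugate self-dual representations of a CM field, under standard conditions and with finite Selmer groups, we prove that \eqref{introineq} is an equivalence (section \ref{converse}). In section \ref{counter} we show that the criterion, which we prove for general profinite groups, is false when the duality interchanges two constituents, even if the Selmer groups in both directions are bounded. Section \ref{yoshida} treats Yoshida lifts. As in \cite{BK13}, the numerical inequality is a hypothesis: we prove no new case of the Bloch--Kato conjecture.

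Let us indicate the relation to other work. The method of \cite{BK13} has been carried over to further residual representations in \cite{BK20,Hu,Ak,BK26}. These include some with non-self-dual constituents, which we do not cover, but in each case certain Selmer groups are assumed to be at most one-dimensional. Non-cyclic Selmer groups are allowed in \cite{BK15}, for two characters of an imaginary quadratic field, under additional hypotheses which include finiteness of the set of lifts. They also occur for Eisenstein ideals over $\bfQ$ in \cite{WWE21}, where the numerical criterion gives complete intersections, and in \cite{HWWE}, which uses bounds on the rank. The automorphy lifting theorems of Thorne \cite{Th} and Allen, Newton and Thorne \cite{ANT} need no Selmer bound, but concern ordinary representations of CM fields with a Steinberg place.

Several of our tools are borrowed. The ring $A$ is a self-dual variant of the universal ring for adapted representations of Bella\"iche and Chenevier \cite[\S1.3]{BC}, and Proposition \ref{degzero} adapts their argument with graphs; see \cite{MQ} for a related construction for symplectic determinants. For CM fields, the action of $\mu_2^d$ on a polarized deformation ring, and the description of its invariants, come from \cite{Th,ANT}. The approach to the Wiles--Lenstra criterion through Fitting ideals, socles and Wiebe's theorem is that of \cite{dSRS} and the appendix of \cite{FKR}.

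\section{Setup for the pseudodeformation ring}\label{setup}

\subsection{Main assumptions}
Write $\mathrm{LCN}(E)$ for the category of complete Noetherian local $\Oo$-algebras with residue field $\bfF$. Let $G$ be a profinite group satisfying Mazur's finiteness condition $\Phi_p$. Let $\mC$ be a class of finite $\bfZ_p[G]$-modules closed under isomorphisms, subquotients and finite direct sums. A profinite module is \emph{in $\mC$} if all its finite continuous quotients are.

The main example, which we call the \emph{crystalline case}, is that of \cite{BK13}. There $G=G_\Sigma$, the prime $p$ is unramified in $F$, and $\mC$ consists of the modules which at each place above $p$ are in the essential image of the Fontaine--Laffaille functor.

Fix a continuous $\Oo$-linear anti-automorphism $\tau$ of $\Oo[[G]]$ with $\tau^2=\mathrm{id}$, for example $g\mapsto\chi(g)g^{-1}$ for a character $\chi$. A representation or pseudorepresentation is \emph{self-dual} if its trace is $\tau$-invariant. Let $\sigma:\Oo[[G]]\onto M_m(\bfF)$ be self-dual. Its kernel is the kernel of its trace form and so is $\tau$-stable. Hence $\tau$ induces a map $x\mapsto Q^{-1}\,{}^tx\,Q$ on $M_m(\bfF)$, with ${}^tQ=\pm Q$. We call this sign the \emph{sign} of $\sigma$.

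Fix continuous representations $\rho_i:G\to\GL_{n_i}(\bfF)$ for $1\le i\le d$, and put $n=\sum n_i$.

\begin{assumption}\label{ass} Except in section \ref{counter} we assume:
\begin{enumerate}
\item the $\rho_i$ are absolutely irreducible, pairwise non-isomorphic, self-dual and in $\mC$;
\item they all have the same sign.
\end{enumerate}
\end{assumption}

A \emph{lift} is a self-dual representation $G\to\GL_n(\Oo')$ in $\mC$ whose reduction has semisimplification $\bigoplus\rho_i$. Here $\Oo'$ is the ring of integers of a finite extension of $E$ in $\ov\bfQ_p$. Irreducibility and isomorphism of lifts are understood over $\ov\bfQ_p$. Condition (2) is automatic as soon as one irreducible lift exists (Lemma \ref{sign}).

\subsection{Definitions}
Pseudorepresentations are determinants in the sense of Chenevier \cite{Ch}. We use the following results of Wake and Wang-Erickson \cite[\S2.2, \S2.5 and Theorem 3.2.2]{WWE19}, with scalars extended to $\Oo$.

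The pseudodeformations of $\bigoplus\rho_i$ with condition $\mC$ have a universal ring $R^{\mC}\in\mathrm{LCN}(E)$. The universal pseudodeformation factors through a Cayley--Hamilton quotient $\mM^{\mC}$ of $R^{\mC}[G]$, which is finite over $R^{\mC}$ and lies in $\mC$. Every representation in $\mC$ with the given residual pseudorepresentation factors through $\mM^{\mC}$. Finally, $\mM^{\mC}$ is a generalized matrix algebra (GMA) of type $(n_1,\dots,n_d)$ whose determinant is the universal pseudodeformation.

\begin{definition}
Let $R$ be the quotient of $R^{\mC}$ by the elements $\tr(x)-\tr(\tau x)$, for $x\in\Oo[[G]]$. Let $R_i$ be the universal ring for self-dual deformations of $\rho_i$ in $\mC$, and put $\Lambda=R_1\hat\otimes_\Oo\cdots\hat\otimes_\Oo R_d$. For a quotient $S$ of $\Lambda$, write $\rho_{i,S}$ for the resulting deformation of $\rho_i$ to $S$.
\end{definition}

Every lift gives a map $R\to\ov\bfQ_p$, and $\bigoplus\rho_{i,\Lambda}$ gives a map $\beta:R\to\Lambda$.

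\subsection{Selmer groups}\label{selmer}
Write $N^\vee=\Hom_\Oo(N,E/\Oo)$. Let $S$ be a quotient of $\Lambda$ which is finite free over $\Oo$, and let $M$ be an $S$-module of finite order. The group $H^1(G,\Hom_S(\rho_{j,S},\rho_{i,S})\otimes_SM)$ classifies extensions of $S[G]$-modules
\[
0\to\rho_{i,S}\otimes_SM\to V\to\rho_{j,S}\to0 .
\]
The classes with $V$ in $\mC$ form a submodule $H_{i,j}(M)$, functorial in $M$, because Baer sums and pushouts are subquotients of direct sums. For $i\ne j$ put
\[
X_{i,j}(S)=\Big(\varinjlim_{M\subset S^\vee}H_{i,j}(M)\Big)^\vee .
\]
As $\Hom_G(\rho_j,\rho_i)=0$, the limit is a submodule of $H^1(G,\Hom_S(\rho_{j,S},\rho_{i,S})\otimes_S S^\vee)$. So $X_{i,j}(S)$ is finitely generated, by $\Phi_p$.

Now suppose given $\lambda:\Lambda\to\Oo$, that is, self-dual deformations $\tilde\rho_i:G\to\GL_{n_i}(\Oo)$ in $\mC$. We also write $\lambda$ for $\lambda\circ\beta$. Take $S=\Oo$, and for $i\ne j$ put
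\[
H_{i,j}=\varinjlim_mH_{i,j}(\varpi^{-m}\Oo/\Oo).
\]
For $i=j$ an extension $V$ is a deformation of $\tilde\rho_i$ to the square-zero extension $\Oo\oplus M$. We define $H_{i,i}$ by the same limit, keeping only the self-dual deformations. Then
\begin{equation}\label{cotLambda}
\ker(\Lambda\to\Oo)/\ker(\Lambda\to\Oo)^2\cong\bigoplus_iH_{i,i}^\vee .
\end{equation}

In the crystalline case $H_{i,j}$ is contained in $H^1_\Sigma(F,\Hom(\tilde\rho_j,\tilde\rho_i)\otimes E/\Oo)$; see the proof of \cite[Theorem 6.4]{BK13} and \cite[\S2.1]{DFG}. So an upper bound for the latter group is one for $H_{i,j}$.

\section{A graded cover of $R$}\label{cover}

\subsection{The involution}
In this subsection we use only Assumption \ref{ass}(1). Let $\mM$ be the quotient of $\mM^{\mC}\otimes_{R^{\mC}}R$ by the kernel of the form $(x,y)\mapsto\tr(xy)$. It is also the quotient of $R\otimes_\Oo\Oo[[G]]$ by the kernel of that form, so $\tau$ induces an $R$-linear anti-involution of $\mM$. Every finitely generated $\mM$-module is in $\mC$.

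The trace form of a matrix algebra is perfect, so $\mM$ is again a GMA. It thus has orthogonal idempotents $e_i$ with sum $1$, and identifications $e_i\mM e_i=M_{n_i}(R)$ lifting the $\rho_i$. Its quotient by its radical is $\prod M_{n_i}(\bfF)$. Let $1_i\in M_{n_i}(R)$ be the matrix unit in position $(1,1)$, and put $\mA_{i,j}=1_i\mM1_j$. By \cite[\S1.3]{BC} we have $e_i\mM e_j=M_{n_i,n_j}(\mA_{i,j})$ and $\mA_{i,i}=R$, and
\begin{equation}\label{comm}
ab=ba\ \text{ in }R\qquad(a\in\mA_{i,j},\ b\in\mA_{j,i}).
\end{equation}
The \emph{ideal of reducibility} is $I=\sum_{i\ne j}\mA_{i,j}\mA_{j,i}\subset\fm_R$. Let $s_i$ be the sign of $\rho_i$. The next two lemmas are in the spirit of \cite[\S1.8]{BC}.

\begin{lemma}\label{star}
The GMA structure can be chosen so that $\mM$ has a trace-preserving $R$-linear anti-automorphism $*$ which is transposition on each $e_i\mM e_i$ and satisfies $x^{**}=s_is_jx$ for $x\in e_i\mM e_j$.
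\end{lemma}

\begin{proof}
Each $\rho_i$ is self-dual, so $\tau(e_i)\equiv e_i$ modulo the radical. Hence $u=\sum\tau(e_i)e_i$ is congruent to $1$. It satisfies $\tau(u)=u$ and $ue_i=\tau(e_i)u$. Since $p$ is odd, the binomial series gives a square root $v$ of $u$ with $\tau(v)=v$. Then
\[
\tau(ve_iv^{-1})=v^{-1}ue_iu^{-1}v=ve_iv^{-1}.
\]
After conjugating the GMA structure by $v$ we may therefore assume $\tau(e_i)=e_i$.

As $R$ is local, $\tau$ acts on $M_{n_i}(R)$ by $x\mapsto Q_i^{-1}\,{}^tx\,Q_i$ for some invertible $Q_i$. From $\tau^2=\mathrm{id}$ we see that ${}^tQ_i$ is $Q_i$ times a scalar of square $1$, which must be $s_i$. Thus $\tau(Q_i)=s_iQ_i$. Put $Q=\sum Q_i\in\mM^\times$ and $x^*=Q\tau(x)Q^{-1}$. This is transposition on the diagonal blocks, and $x^{**}=Q\tau(Q)^{-1}x\tau(Q)Q^{-1}$, which gives the last assertion.
\end{proof}

In particular $*$ maps $\mA_{i,j}$ to $\mA_{j,i}$ and is the identity on $\mA_{i,i}$.

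\begin{lemma}\label{sign}
If an irreducible lift $\rho$ exists, then all the $s_i$ are equal.
\end{lemma}

\begin{proof}
The image of $\rho$ spans $M_n(\ov\bfQ_p)$. So $\rho$ factors through $\mM$, and its kernel there is $\{x:\tr\rho(x\mM)=0\}$, which is $*$-stable. The idempotents $\rho(1_i)$ have rank one, and there is $a\in\mA_{i,j}$ with $\rho(a)\ne0$. Then $\rho(a)$ and $\rho(a^*)$ are non-zero maps between two lines, so $\rho(aa^*)\ne0$. But $aa^*=(aa^*)^*=s_is_j\,aa^*$.
\end{proof}

\subsection{The ring $A$}
From now on Assumption \ref{ass}(2) is in force, so $*$ is an involution. Write $[a]$ for the image of $a\in\mA_{i,j}$ in $\Sym_R(\bigoplus_{i,j}\mA_{i,j})$.

\begin{definition}
Let $A$ be the quotient of $\Sym_R(\bigoplus_{i,j}\mA_{i,j})$ by the relations
\begin{equation}\label{rels}
[a][b]=[ab],\qquad[a]=[a^*],\qquad[1_i]=1\qquad(a\in\mA_{i,j},\ b\in\mA_{j,k}).
\end{equation}
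\end{definition}

Let $\gamma_1,\dots,\gamma_d$ be the standard basis of $\Gamma=(\bfZ/2)^d$, and give $\mA_{i,j}$ degree $\gamma_i+\gamma_j$. The relations are homogeneous, so $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$.

\begin{prop}\label{degzero}
The map $R\to A_0$ is an isomorphism. The ring $A$ is local and finite over $R$.
\end{prop}

\begin{proof}
To a monomial $[a_1]\cdots[a_m]$ attach the graph on $\{1,\dots,d\}$ which has an edge from $i$ to $j$ for each factor $a_k\in\mA_{i,j}$. Loops and multiple edges are allowed. The monomial has degree zero exactly when every vertex has even valency. Assume this, and at each vertex divide the half-edges into pairs. This decomposes the graph into closed trails.

The \emph{value} of a trail is the product of its labels in order, where an edge $a$ traversed backwards contributes $a^*$. The value of a closed trail lies in some $\mA_{i,i}=R$. It is independent of the starting point by \eqref{comm}, and of the direction because $*$ is an anti-involution fixing $R$. Let $w\in R$ be the product of the values of the closed trails. By \eqref{rels} the monomial equals $w$ in $A$. So $R\to A_0$ is surjective.

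We claim that $w$ does not depend on the pairings. Any two choices are connected by moves which change only two pairs, at a single vertex $i$. Undoing these two pairs leaves some closed trails and two open trails from $i$ to $i$, with values $y,z\in R$. The three ways of pairing the four free ends contribute $y\cdot z$, $yz$ and $yz^*$. These are equal, which proves the claim.

Thus $w$ is a symmetric $R$-multilinear function of the factors. Setting $w=0$ in non-zero degrees, we get an $R$-linear form on the symmetric algebra with $w(1)=1$. It respects each relation in \eqref{rels} multiplied by any monomial. For the first relation, pair the end of $a$ with the beginning of $b$. The second is clear. For the third, pair the two ends of the loop with each other. So $w$ descends to a left inverse of $R\to A_0$.

Finally, $A$ is generated over $R$ by finitely many elements $[a]$ with $a\in\mA_{i,j}$ and $i\ne j$. These satisfy $[a]^2=aa^*\in\fm_R$, so $A$ is finite over $R$ and local.
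\end{proof}

\subsection{Upper-triangular deformations}
For $x\in\mM$ put $x_{i,j}=e_ixe_j$.

\begin{lemma}\label{red}
The map $\beta$ induces an isomorphism $R/I\cong\Lambda$, under which $x\mapsto x_{i,i}\bmod I$ is isomorphic to $\rho_{i,\Lambda}$.
\end{lemma}

\begin{proof}
The map $\sigma_i:x\mapsto x_{i,i}\bmod I$ is multiplicative, so it is a deformation of $\rho_i$ in $\mC$. Its trace is $\tr(e_ix)$, which is $\tau$-invariant since $\tau(e_i)=e_i$. The $\sigma_i$ therefore define $\alpha:\Lambda\to R/I$. Modulo $I$ the determinant of the GMA is $\prod\det\sigma_i$, so $\alpha\beta$ is the projection $R\to R/I$.

By Nakayama's lemma the image of $\bigoplus\rho_{i,\Lambda}$ spans $\prod M_{n_i}(\Lambda)$ over $\Lambda$. The trace form of this algebra is perfect, so the representation factors through $\mM$. The image of $e_i$ is an idempotent congruent to the $i$-th central idempotent, hence equal to it. So $\mA_{i,j}$ maps to zero for $i\ne j$, and $\beta(I)=0$. Moreover $\beta\circ\sigma_i$ and $\rho_{i,\Lambda}$ have the same trace, so they are the same deformation. Thus $\beta\alpha=\mathrm{id}$.
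\end{proof}

Let $S=\Lambda/\fb$ be finite free over $\Oo$. Since $I$ maps to zero in $S$, sending $\mA_{i,j}$ to zero for all $i\ne j$ respects \eqref{rels}. This extends $R\to S$ to a map $A\to S$ which kills $A_\gamma$ for all $\gamma\ne0$. Let $K$ be its kernel.

\begin{prop}\label{conormal}
The $S$-module $K/K^2$ is a quotient of $\fb/\fb^2\oplus\bigoplus_{i<j}X_{i,j}(S)$.
\end{prop}

\begin{proof}
The ideal $K$ is generated by $\ker(R\to S)$ and the elements $[a]$ with $a\in\mA_{i,j}$. Because $[a]=[a^*]$, it is enough to take $i<j$. The ideal $K^2$ contains $I$, and it contains the image of $\mA_{i,k}\mA_{k,j}$ for $k\ne i,j$. So $K/K^2$ is a quotient of $\fb/\fb^2\oplus\bigoplus_{i<j}Y_{i,j}$, where
\[
Y_{i,j}=\Big(\mA_{i,j}\Big/\sum_{k\ne i,j}\mA_{i,k}\mA_{k,j}\Big)\otimes_RS .
\]

We bound $Y_{i,j}$ as in \cite[Theorem 1.5.5]{BC}. Let $M\subset S^\vee$ be a finite submodule and let $f\in\Hom_S(Y_{i,j},M)$. The formula
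\[
x\mapsto\begin{bmatrix}\rho_{i,S}(x)&f(x_{i,j})\\0&\rho_{j,S}(x)\end{bmatrix}
\]
makes $V=M^{n_i}\oplus S^{n_j}$ an $\mM$-module. So it gives a class in $H_{i,j}(M)$, which depends linearly on $f$. A splitting over $S[G]$ is $\mM$-linear, so its image must be $e_jV=S^{n_j}$, and this is a submodule only if $f=0$. Hence $\Hom_S(Y_{i,j},M)$ injects into $H_{i,j}(M)$. Taking the limit over $M$ and dualizing gives $X_{i,j}(S)\onto Y_{i,j}$.
\end{proof}

\section{A commutative algebra criterion}\label{criterion}

In this section $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ is any commutative local $\Oo$-algebra, graded by a finite abelian group and finite over $R=A_0\in\mathrm{LCN}(E)$. Let
\[
R\overset{\phi}{\onto}T\onto S
\]
be surjections in $\mathrm{LCN}(E)$, with $T$ and $S$ finite free over $\Oo$. Suppose that the composite extends to a ring homomorphism $A\to S$ killing $A_\gamma$ for all $\gamma\ne0$, with kernel $K$. Put $N=\ker(T\to S)$, and let $\fc\subset S$ be the image of $\Ann_T(N)$. We write $\Fitt$ for the zeroth Fitting ideal.

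\begin{thm}\label{crit}
One has $\Fitt_S(K/K^2)\subset\fc$. Suppose that $S$ is a complete intersection, and that for some non-zero-divisor $\mL\in S$
\[
\fc\subset\mL S\subset\Fitt_S(K/K^2).
\]
Then $\phi$ is an isomorphism, $T$ is Gorenstein, and $A$ is a complete intersection which is finite free over $\Oo$.
\end{thm}

For trivial $\Gamma$ and $S=\Oo$ this is the criterion of Wiles and Lenstra. We will use Wiebe's theorem \cite[Theorem 2.3.16]{BH}: a Noetherian local ring $B$ is a zero-dimensional complete intersection if and only if $\Fitt_B(\fm_B)\ne0$, and in that case $\Fitt_B(\fm_B)$ is the socle of $B$. This socle is one-dimensional, so it is contained in every non-zero ideal.

\begin{proof}[Proof of Theorem \ref{crit}]
The ideal $K$ is graded, so it has a presentation by a homogeneous matrix, whose minors are homogeneous. Hence $\Fitt_A(K)$ is a graded ideal. It annihilates $K$ and maps onto $\Fitt_S(K/K^2)$. Every element of $\Fitt_S(K/K^2)$ therefore lifts to an element of $R\cap\Fitt_A(K)$, and the image of this lift in $T$ kills $N=\phi(K\cap R)$. This proves the first assertion.

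Now let $\Delta\in R\cap\Fitt_A(K)$ lift $\mL$. A bar will denote reduction modulo $\varpi$. Note that $\ov R$ is the degree zero part of $\ov A$.

\emph{Step 1: multiplication by $\phi(\Delta)$ gives an injection $\ov S\to\ov T$.}
The ideal $N\cap\Ann_T(N)$ is an $S$-module killed by $\mL$. Since $\mL$ divides a power of $\varpi$ and $T$ is torsion-free, this ideal is zero. So $\Ann_T(N)$ maps isomorphically onto $\fc=\mL S$, and it is free of rank one over $S$ with generator $\phi(\Delta)$. Since $T$ is torsion-free, so is $T/\Ann_T(N)$. The inclusion of $\Ann_T(N)$ in $T$ thus stays injective modulo $\varpi$.

\emph{Step 2: $\ov A$ is a zero-dimensional complete intersection.}
Let $s\in\ov R$ lift a generator of the socle of $\ov S$. By Wiebe's theorem for $\ov S$ and base change of Fitting ideals, $\Fitt_{\ov A}(\fm_{\ov S})$ contains $s+k$ for some $k\in K\ov A$. The exact sequence
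\[
K/\varpi K\to\fm_{\ov A}\to\fm_{\ov S}\to0
\]
gives
\[
\Delta s=\Delta(s+k)\in\Fitt_{\ov A}(K/\varpi K)\,\Fitt_{\ov A}(\fm_{\ov S})\subset\Fitt_{\ov A}(\fm_{\ov A}).
\]
By Step 1 the element $\Delta s\in\ov R$ has non-zero image in $\ov T$, so it is non-zero. By Wiebe's theorem $\ov A$ is a zero-dimensional complete intersection with socle generated by $\Delta s$.

\emph{Step 3: $\phi$ is an isomorphism.}
Let $0\ne y\in\ov R$. Then $\Delta s=ya$ for some $a\in\ov A$, and taking degree zero components gives $\Delta s\in y\ov R$. So every non-zero ideal of the Artinian ring $\ov R$ contains $\Delta s$. It follows that $\ov R$ is Gorenstein and that $\ov R\to\ov T$ is injective. As $T$ is free over $\Oo$, we get $\ker\phi/\varpi\ker\phi=0$. Hence $\ker\phi=0$ by Nakayama's lemma, and $T$ is Gorenstein.

\emph{Step 4: $A$ is free over $\Oo$.}
We now know that $A$ is finite over $\Oo$. Its torsion submodule $A_{\rm tor}$ is a graded ideal with trivial degree zero part. The module $A_{\rm tor}/\varpi A_{\rm tor}$ embeds in $\ov A$ as an ideal which does not contain $\Delta s$. So it vanishes, and $A_{\rm tor}=0$. By Step 2, $A$ is a complete intersection.
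\end{proof}

\section{$R=T$ theorems}\label{RT}

\subsection{Any number of constituents}
We return to the setting of section \ref{setup}. Let $\phi:R\onto\bfT$ be a surjection onto a finite free $\Oo$-algebra. In applications $\bfT$ is a Hecke algebra, the image of $R$ in $\prod_{\rho\in\Pi}\ov\bfQ_p$ for a finite set $\Pi$ of automorphic lifts. In that case, if $\phi$ is an isomorphism, every lift has the same semisimplification as a $\Gal(\ov\bfQ_p/E)$-conjugate of a member of $\Pi$.

\begin{thm}\label{main}
Assume Assumption \ref{ass}. Let $\tilde\rho_i:G\to\GL_{n_i}(\Oo)$ be self-dual deformations of the $\rho_i$ in $\mC$, and suppose that the corresponding map $\lambda:R\to\Oo$ factors through $\bfT$. Put $\eta=\lambda(\Ann_{\bfT}\ker(\bfT\to\Oo))$. If
\begin{equation}\label{num}
\prod_{1\le i\le j\le d}\#H_{i,j}\le\#\Oo/\eta<\infty,
\end{equation}
then $\phi:R\to\bfT$ is an isomorphism of Gorenstein rings. Moreover the first inequality in \eqref{num} is an equality, and $A$ is a finite flat complete intersection.
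\end{thm}

\begin{proof}
By Proposition \ref{degzero} we are in the situation of section \ref{criterion}, with $S=\Oo$ and $\fc=\eta$. By \eqref{num}, \eqref{cotLambda}, Proposition \ref{conormal} and the first part of Theorem \ref{crit},
\[
\eta\subset\Fitt_\Oo\Big(\bigoplus_{i\le j}H_{i,j}^\vee\Big)\subset\Fitt_\Oo(K/K^2)\subset\eta .
\]
So these ideals are equal. Apply Theorem \ref{crit} with $\mL$ a generator of $\eta$.
\end{proof}

\begin{thm}\label{relative}
Assume Assumption \ref{ass}. Suppose that each $R_i$ is a finite flat complete intersection over $\Oo$, and that $\beta:R\to\Lambda$ factors through $\bfT$. Let $\fc\subset\Lambda$ be the image of $\Ann_\bfT\phi(I)$. If there is a non-zero-divisor $\mL\in\Lambda$ with
\[
\fc\subset\mL\Lambda\subset\prod_{i<j}\Fitt_\Lambda X_{i,j}(\Lambda),
\]
then $\phi$ is an isomorphism of Gorenstein rings and both inclusions are equalities.
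\end{thm}

\begin{proof}
The ring $\Lambda$ is a finite flat complete intersection. Apply Proposition \ref{conormal} and Theorem \ref{crit} with $S=\Lambda$ and $\fb=0$.
\end{proof}

\begin{rem}
Here $\mL$ plays the role of the $L$-value. Suppose that $\bfT$ is known to be Gorenstein, and that $\lambda:\Lambda\to\Oo$ is a point with all $H_{i,i}$ finite. Then the hypothesis on $\mL$ can be replaced by the single inequality
\[
\prod_{i<j}\#H_{i,j}\le\#\Oo/\lambda(\fc)<\infty .
\]
Indeed, $\Ann_\bfT\phi(I)=\Hom_\bfT(\Lambda,\bfT)\cong\Hom_\Oo(\Lambda,\Oo)$ is free of rank one over $\Lambda$. This gives Hida's factorization $\eta=\lambda(\fc)\eta_\Lambda$ (cf.\ \cite{Hi}), where $\eta_\Lambda$ is the congruence ideal of $\Lambda\to\Oo$. As $\Lambda$ is a complete intersection, $\#\Oo/\eta_\Lambda=\prod\#H_{i,i}$ by \cite[Criterion I]{dSRS}. So \eqref{num} holds.
\end{rem}

\subsection{Two constituents}
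We now specialize to the situation of \cite{BK13}, without hypothesis (a). Let $\Pi$ be a finite non-empty set of irreducible lifts. Let $\Ti$ be the image of $R$ in $\prod_{\rho\in\Pi}\ov\bfQ_p$, and let $J\subset\Ti$ be the image of $I$.

\begin{thm}\label{two}
Let $d=2$. Assume Assumption \ref{ass}(1), that $R_1=R_2=\Oo$, and that
\[
\#H_{1,2}\le\#\Ti/J .
\]
Then $R\cong\Oo\times_{\Ti/J}\Ti$. In particular $R$ is reduced, and every irreducible lift is isomorphic to a $\Gal(\ov\bfQ_p/E)$-conjugate of a member of $\Pi$. Moreover, with $r=\dim_\bfF H_{1,2}[\varpi]$:
\begin{enumerate}
\item the number $\rank_\Oo\Ti$ of isomorphism classes of irreducible lifts is at least $(3^r-1)/2$;
\item the minimal number of generators of $J$ is $r(r+1)/2$;
\item $R$ is Gorenstein, and it is a complete intersection if and only if $r=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assumption \ref{ass}(2) holds by Lemma \ref{sign}. We have $R/I=\Oo$ and $H_{1,1}=H_{2,2}=0$. Let $\bfT$ be the image of $R$ in $\Oo\times\Ti$, which is $\Oo\times_{\Ti/J}\Ti$. No irreducible lift kills $I$, so $J$ has finite index in $\Ti$. The annihilator of $\ker(\bfT\to\Oo)=0\times J$ is therefore $\bfT\cap(\Oo\times0)$, and $\Oo/\eta=\Ti/J$. Theorem \ref{main} shows that $R=\bfT$ is Gorenstein. Its proof shows that $K/K^2\cong H_{1,2}^\vee$, a module of order $\#\Ti/J$. In particular $r\ge1$.

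Next we find a presentation of $A$. Only two degrees occur, and we write $A=R\oplus A^-$. We have $(A^-)^2=I$ and $K=I\oplus A^-$, so $K/K^2=A^-/IA^-$. Choose $r$ generators of $A^-$. They give a surjection
\[
P=\Oo[[x_1,\dots,x_r]]\onto A
\]
which sends even series to $R$ and odd series to $A^-$. As $A$ is a finite flat complete intersection, the kernel $\ff\subset(x_1,\dots,x_r)$ is generated by $r$ elements $f_1,\dots,f_r$, which form a regular sequence modulo $\varpi$. We may take each $f_j$ even or odd. Their linear terms give a presentation of $K/K^2$. This module is finite, so no linear term vanishes, and all $f_j$ are odd. It needs $r$ generators, so the linear terms are divisible by $\varpi$. Hence
\begin{equation}\label{cubic}
f_j\in\varpi(x_1,\dots,x_r)+(x_1,\dots,x_r)^3,\qquad R=P^{\rm even}/(x_if_j)_{i,j}.
\end{equation}

(1) The colength of a system of parameters of $\bfF[[x_1,\dots,x_r]]$ is at least the product of the orders of its members \cite[Theorem 14.9]{Ma}. So $\rank_\Oo A\ge3^r$. Now $R[1/p]=E\times\Ti[1/p]$ is a product of fields. Over the first factor $A^-[1/p]$ vanishes, because $A^-/IA^-$ is finite. Over each other factor $(A^-)^2=I$ is the unit ideal, so some odd element is invertible and $A^-[1/p]$ has dimension one. Hence $\rank_\Oo A=1+2\rank_\Oo\Ti$.

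(2) By \eqref{cubic}, $I/\fm_RI$ is the space of quadratic forms in $r$ variables over $\bfF$. The map $I\to J$ is an isomorphism because $R=\bfT$.

(3) If $r=1$, then $R=\Oo[[x_1^2]]/(x_1f_1)$ is a complete intersection. Conversely, suppose that $R$ is a complete intersection, and reduce modulo $\varpi$. The ring $\ov P^{\rm even}$ is a quotient of a power series ring in $r(r+1)/2$ variables. So the kernel $\ov\ff^{\rm even}$ of $\ov P^{\rm even}\to\ov R$ is generated by $r(r+1)/2$ elements. On the other hand $\ov\ff/\ov\ff^2$ is free over $\ov A$ on the odd elements $f_j$. Its even part is $(\ov A^-)^r$, which needs $r^2$ generators over $\ov R$. So $r^2\le r(r+1)/2$, and $r=1$.
\end{proof}

\begin{rem}\label{compare}
Consider the crystalline case, and let $R_\Sigma$ be the self-dual deformation ring of a non-split extension $\rho_0$ of $\rho_2$ by $\rho_1$.

Suppose that (a), (b) and \eqref{BKineq} hold and that the $\tilde\rho_i$ are self-dual. (By uniqueness they are so whenever their $\tau$-duals are in $\mC$.) Then Theorem \ref{two} gives back \cite[Theorem 8.5]{BK13}. Indeed, $R\to R_\Sigma$ is surjective by \cite[Proposition 6.13]{BK13}, so $\bfT_\Sigma=\Ti$. The composite $I\onto IR_\Sigma\onto J$ is bijective by Theorem \ref{two}, and $R_\Sigma/IR_\Sigma\to\Ti/J$ is bijective by \cite[Proposition 6.14]{BK13}.

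Now let $r\ge2$, and let $\xi_1,\dots,\xi_r$ be cocycles giving a basis of the residual Selmer group, with $\xi_1$ defining $\rho_0$. The cocycle $\xi_1+y_2\xi_2+\dots+y_r\xi_r$ defines an upper-triangular deformation over $\bfF[[y_2,\dots,y_r]]$ with constant trace. A first order conjugation which preserves its shape and its diagonal changes the class only by a multiple of $\xi_1$. So $R_\Sigma$ surjects onto $\bfF[[y_2,\dots,y_r]]$ and is not finite over $\Oo$. This is why $R$ must replace $R_\Sigma$.
\end{rem}

\begin{example}
Let $Z\ne1$ be a finite abelian $p$-group, and let $G=Z\rtimes\{\pm1\}$ with $-1$ acting by inversion. Such a group occurs as the Galois group over $\bfQ$ of the $p$-Hilbert class field of a quadratic field. Take $\tau(g)=g^{-1}$, the class $\mC$ of all finite modules, and the two characters of $\{\pm1\}$ as $\rho_1,\rho_2$. Then $R_1=R_2=\Oo$ and $H_{1,2}=\Hom(Z,E/\Oo)$. The representations induced from $Z$ give $\bfT=\Oo[Z]^{\{\pm1\}}$, with $\eta=\#Z\cdot\Oo$. So the hypotheses of Theorem \ref{two} hold, and $r$ is the $p$-rank of $Z$. There are $(\#Z-1)/2$ irreducible lifts, so the bound in (1) is attained for $Z=(\bfZ/3)^r$.
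\end{example}

\section{Galois representations of a CM field -- the converse}\label{converse}

Let $F$ be an imaginary CM field in which $p$ is unramified, $F^+$ its maximal totally real subfield and $c$ a complex conjugation. Let $\Sigma$ be the set of places above a finite set $\Sigma^+$ of finite places of $F^+$. We assume that $\Sigma^+$ contains the places above $p$ and that all its members split in $F$. Let $\epsilon$ be the cyclotomic character. We follow the conventions of \cite{CHT}, in which $\epsilon^{-1}$ has weight $1$. Fix $0\le w\le p-2$ and put
\[
G=G_\Sigma,\qquad\tau(g)=\epsilon(g)^{-w}cg^{-1}c .
\]
Let $\mC$ be the Fontaine--Laffaille condition with weights in $[0,w]$. It is preserved by the duality $M\mapsto M^{c,\vee}\otimes\epsilon^{-w}$ attached to $\tau$. Besides Assumption \ref{ass} we assume:
\begin{itemize}
\item the common sign of the $\rho_i$ is $+1$ (oddness);
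\item for each embedding of $F$, the $n$ weights of $\bigoplus\rho_i$ are distinct (regularity);
\item $\rho_i\not\cong\rho_j\otimes\epsilon$ for all $i,j$.
\end{itemize}

\begin{thm}\label{iff}
In this setting let $\phi:R\onto\bfT$, $\tilde\rho_i$ and $\eta$ be as in Theorem \ref{main}, and suppose that all $H_{i,j}$ are finite. Then $\phi$ is an isomorphism if and only if $\prod_{i\le j}\#H_{i,j}\le\#\Oo/\eta$.
\end{thm}

We will use the group $\mathcal G_n$ of \cite[\S2.1]{CHT}. Put $G^+=\Gal(F_\Sigma/F^+)$, and let $\mu$ be the totally odd character of $G^+$ extending $\epsilon^{-w}$. On $\tilde\rho_i$ the involution $\tau$ is adjunction for a perfect symmetric pairing. So by \cite[Lemma 2.1.1]{CHT} the sum $\tilde\rho=\bigoplus\tilde\rho_i$ extends to $\tilde r:G^+\to\mathcal G_n(\Oo)$ with multiplier $\mu$. Its reduction $\ov r$ is Schur, because the $\rho_i$ are distinct and self-dual.

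Let $\Rp$ be the universal ring for deformations of $\ov r$ with multiplier $\mu$ which are Fontaine--Laffaille above $p$ and unrestricted at the other places of $\Sigma^+$ \cite[Proposition 2.2.9]{CHT}. The weights of such a deformation are those of $\ov r$, so the local condition says that its restriction to $G$ is in $\mC$. We obtain a map $R\to\Rp$. The block scalar matrices $\mu_2^d$ act on $\Rp$ by conjugation. The ring $\Rp$ is finite over the image of $R$, and this image is $(\Rp)^{\mu_2^d}$. These facts are \cite[Proposition 3.29]{Th} and \cite[Proposition 3.2]{ANT}; they are stated there over an Iwasawa algebra, and both pass to equivariant quotients. Let $\fq$ be the kernel of the map $\Rp\to\Oo$ defined by $\tilde r$.

\begin{lemma}\label{lci}
If $\Rp$ is finite over $\Oo$, then it is a flat complete intersection.
\end{lemma}

\begin{proof}
This is the standard count. Frame at the $t$ places of $\Sigma^+$ not above $p$. The framed ring $R^\square$ is a power series ring over $\Rp$ in $n^2t$ variables. The Fontaine--Laffaille condition is liftable \cite[Lemma 2.4.1]{CHT}. So by \cite[Corollary 2.2.12]{CHT}, $R^\square$ has a presentation with $h^1$ variables and $h^2$ relations over the completed tensor product of the $t$ local lifting rings. By \cite[Lemma 2.3.4 and Corollary 2.4.3]{CHT},
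\[
h^1-h^2=\sum_{v\mid p}[F^+_v:\bfQ_p]\frac{n(n-1)}2-\sum_{v\mid\infty}\frac{n(n-1)}2-\dim H^0(G^+,\ad\ov r(1))=0 .
\]
By obstruction theory and the local Euler characteristic formula, each local lifting ring has a presentation over $\Oo$ with $n^2$ more variables than relations. So for some $m$ the ring $R^\square$ is the quotient of a power series ring over $\Oo$ in $m+n^2t$ variables by $m$ elements. If $\Rp$ is finite, then $R^\square/\varpi$ has dimension $n^2t$. These $m$ elements together with $\varpi$ then form a regular sequence.
\end{proof}

\begin{lemma}\label{cotpol}
One has $(\fq/\fq^2)^\vee\cong\bigoplus_{i\le j}H_{i,j}$.
\end{lemma}

\begin{proof}
Let $M=\varpi^{-m}\Oo/\Oo$. The group $\Hom_\Oo(\fq/\fq^2,M)$ consists of the classes in $H^1(G^+,\ad\tilde r\otimes M)$ whose restriction to $G$ defines an extension in $\mC$. As $p$ is odd, restriction identifies it with the $c$-invariants in $\bigoplus_{i,j}H_{i,j}(M)$. Here $c$ sends a deformation of $\tilde\rho$ to its $\tau$-dual. So $c$ preserves the condition $\mC$ and interchanges $H_{i,j}(M)$ with $H_{j,i}(M)$. Its invariants in $H_{i,i}(M)$ are the self-dual deformations, since a deformation of $\rho_i$ is determined by its trace. Now let $m\to\infty$.
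\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Proposition \ref{conormal} and the first part of Theorem \ref{crit} show that $\eta\ne0$. So the inequality is sufficient by Theorem \ref{main}.

Suppose that $\phi$ is an isomorphism. Then $\Rp$ is finite over $\Oo$, hence a flat complete intersection by Lemma \ref{lci}. Let $\eta'\subset\Oo$ be the image of $\Ann_{\Rp}\fq$. For a finite flat complete intersection the congruence module and the cotangent space have the same order \cite[Criterion I]{dSRS}. By Lemma \ref{cotpol},
\[
\#\Oo/\eta'=\#\fq/\fq^2=\prod_{i\le j}\#H_{i,j}.
\]
It remains to prove that $\eta\subset\eta'$.

Put $\fp=\ker(\lambda:R\to\Oo)$. The group $\mu_2^d$ fixes $\tilde r$, so $\fq$ is generated by eigenvectors for this group. The square of such an eigenvector is an invariant element of $\fq$, and so lies in the image of $\fp$. Thus $\fq/\fp\Rp$ is a nilpotent ideal of $\Rp/\fp\Rp$. As $\fq/\fq^2$ is finite, $\fq/\fp\Rp$ is finite too. So $\varpi^k\fq\subset\fp\Rp$ for some $k$. Since $\Rp$ is torsion-free, every element of $\Ann_R\fp$ kills $\fq$. Hence $\eta\subset\eta'$.
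\end{proof}

\section{2-dimensional representations -- a counterexample}\label{counter}

Theorem \ref{main} does not extend to the case where $\rho_1\oplus\rho_2$ is self-dual but $\tau$ interchanges the summands. This remains so if both $H_{1,2}$ and $H_{2,1}$ are bounded. In this section these groups are defined by extensions in $\mC$ as in section \ref{selmer}, although the $\tilde\rho_i$ are not self-dual.

\begin{prop}\label{cex}
Let $p\ge5$, $\Oo=\bfZ_p$ and $m\ge1$. There exist $G$, $\mC$ and residually distinct characters $\tilde\rho_1$ and $\tilde\rho_2=\tilde\rho_1^{-1}$ in $\mC$ such that, for $\tau(g)=g^{-1}$:
\begin{enumerate}
\item the deformation rings of $\rho_1$ and $\rho_2$ with condition $\mC$ equal $\Oo$;
\item for the quotient $\bfT$ of $R$ defined by $\tilde\rho_1\oplus\tilde\rho_2$ and four irreducible lifts, both $\#H_{1,2}$ and $\#H_{2,1}$ are at most $\#\Oo/\eta<\infty$;
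\item at least $m$ non-isomorphic irreducible lifts are not points of $\bfT$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset\Oo^\times$ be a set of $m+2$ elements containing $\pm1$. Let $\Omega\subset\Oo^4$ consist of the points
\[
o=(0,0,0,0),\quad q_1=(1,0,p,0),\quad q_2=(0,1,0,p),\quad z_u=(1,u,p,p/u)\ \ (u\in U).
\]
Let $b_1,b_2,c_1,c_2\in\Oo^\Omega$ be the coordinate functions, and put $t_{ij}=b_ic_j$. The ring $D=\Oo[t_{ij}]\subset\Oo^\Omega$ is local. Put $B=Db_1+Db_2$ and $C=Dc_1+Dc_2$. Evaluation at $o$ identifies $D/BC$ with $\Oo$. Let $G$ be the group of elements of determinant one in the algebra
\[
\mathcal D=\begin{bmatrix}D&B\\C&D\end{bmatrix}\subset M_2(\Oo^\Omega).
\]
This is a compact $p$-adic analytic group, so it satisfies $\Phi_p$. Its $\Oo$-span contains the two diagonal idempotents, because $2-\frac12$ is a unit. Using diagonal and unipotent matrices, it follows that the span is all of $\mathcal D$. Let $\mC$ be the class of finite $\mathcal D$-modules.

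Evaluation at $o$ gives $\tilde\rho_1\oplus\tilde\rho_2$. At each other point of $\Omega$ some $t_{ii}$ is non-zero, so evaluation there is an irreducible lift. The $t_{ij}$ separate these points, so the lifts are pairwise non-isomorphic. Let $\bfT$ be the quotient defined by $o,q_1,q_2,z_1,z_{-1}$, which is the restriction of $D$ to these five points. Then (3) holds. A deformation of $\rho_i$ in $\mC$ kills one of the two idempotents, so it factors through $D/BC=\Oo$. This gives (1).

An extension of $\tilde\rho_2$ by $\tilde\rho_1\otimes M$ in $\mC$ is a $\mathcal D$-module. The idempotents split it as $M\oplus\Oo$, and it is determined by the action of $B$, which is a $D$-linear map $B\to M$. Thus $\#H_{1,2}\le\#B/(BC)B$. Since $pb_i=t_{ii}b_i$, this is at most $p^2$. In the same way $pc_i=t_{ii}c_i$ gives $\#H_{2,1}\le p^2$.

Finally, the linear form
\[
y\mapsto2y(o)-2y(q_1)-2y(q_2)+y(z_1)+y(z_{-1})
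\]
vanishes on $1$ and on each $t_{ij}$. Every monomial of degree at least two in the $t_{ij}$ is divisible by $p^2$ in $\Oo^\Omega$. So the form maps $\bfT$ into $p^2\Oo$. The annihilator of $\ker(\bfT\to\Oo)$ consists of the elements supported at $o$. Hence $0\ne\eta\subset p^2\Oo$, which gives (2).
\end{proof}

\begin{rem}
The group above is not given as a Galois group. If only $H_{1,2}$ is bounded, as in \eqref{BKineq}, there is also an arithmetic example. Let $F=\bfQ$, $p=691$ and $\Sigma=\{p,\ell\}$, where the prime $\ell$ has order $5$ modulo $p$. Up to a common twist, take $\tilde\rho_1=1$ and $\tilde\rho_2=\epsilon^{11}$. Since $\ell^{12}\not\equiv1$, the prime $\ell$ does not contribute to $H^1_\Sigma(\bfQ,\bfQ_p/\bfZ_p(-11))$, which has order $p$ by \cite{MW}. So (a), (b) and \eqref{BKineq} hold for the Hecke algebra of Ramanujan's cusp form alone. But $\ell^{10}\equiv1$, so its $\ell$-th coefficient satisfies $a_\ell^2\equiv\ell^{10}(1+\ell)^2$. By \cite{Di} there is a congruent newform of level $\ell$, and hence a further lift.
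\end{rem}

\section{4-dimensional representations over $\bfQ$ -- Yoshida congruences}\label{yoshida}

We use the setting of \cite[\S10.1]{BK13}. Thus $k\ge4$ is even, $p>k$, and $f\in S_2(N)$, $g\in S_k(N)$ are eigenforms of square-free level prime to $p$, with distinct absolutely irreducible residual representations. The set $\Sigma$ consists of the primes dividing $Np$. Put
\[
\tilde\rho_1=\rho_f(k/2-1),\qquad\tilde\rho_2=\rho_g,\qquad\tau(\sigma)=\epsilon(\sigma)^{k-1}\sigma^{-1}.
\]
Both $\tilde\rho_i$ have determinant $\epsilon^{k-1}$, so they are self-dual, and their reductions have sign $-1$. Let $\bfT^{f,g}$ be the Hecke algebra of those Siegel cusp eigenforms of weight $k/2+1$ and level $N$ whose Galois representations are irreducible lifts of $\rho_1\oplus\rho_2$. Let $I_{f,g}\subset\bfT^{f,g}$ be the image of the annihilator of the Yoshida lift of $f$ and $g$.

\begin{cor}\label{yos}
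Suppose that $R_1=R_2=\Oo$, that $\bfT^{f,g}\ne0$, and that
\[
\#H^1_\Sigma(\bfQ,\Hom(\tilde\rho_2,\tilde\rho_1)\otimes E/\Oo)\le\#\bfT^{f,g}/I_{f,g}.
\]
Let $\rho:G_\Sigma\to\GL_4(\ov\bfQ_p)$ be irreducible and short crystalline at $p$, with $\rho^*\otimes\epsilon^{k-1}\cong\rho$ and $\ov\rho^{\rm ss}\cong\rho_1\oplus\rho_2$. Then $\rho$ is attached to a Siegel cusp form of weight $k/2+1$ and level $N$. There are at least $(3^r-1)/2$ such representations, where $r=\dim_\bfF H_{1,2}[\varpi]$.
\end{cor}

\begin{proof}
Let $\Pi$ consist of the Galois representations of the eigenforms defining $\bfT^{f,g}$. The ring $R$ is topologically generated by the coefficients of the characteristic polynomials of Frobenius elements, and these polynomials map to the Hecke polynomials. So $\Ti=\bfT^{f,g}$. Both $J$ and $I_{f,g}$ are generated by the differences between these coefficients and their values on the Yoshida lift, so $J=I_{f,g}$. Now apply Theorem \ref{two}.
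\end{proof}

This removes the cyclicity assumption on the Selmer group from \cite[Theorem 10.3]{BK13}. The inequality follows from the two numerical hypotheses made there. These are the Bloch--Kato bound for the convolution of $f$ and $g$, and the lower bound for Yoshida congruences studied in \cite{AK}. When $p$ is a congruence prime for $f$ or $g$, Theorems \ref{main} and \ref{relative} apply in place of Theorem \ref{two}, with the Yoshida lifts included in the Hecke algebra.

\end{document}
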